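\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\T}{\mathrm T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ESD}{\operatorname{ESD}}
\newcommand{\MP}{\mu_{\mathrm{MP}(c)}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\trn}[1]{\lVert #1\rVert_{\mathrm{tr}}}

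\title[MP law for tensor powers of log-concave and Poincar\'e vectors]{Marchenko--Pastur law for tensor powers of log-concave and Poincar\'e vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be an arbitrary isotropic log-concave vector in $\R^n$ and let $d<n$. We prove that the sample covariance matrix of independent copies of $\X^{\otimes d}$ obeys the Marchenko--Pastur law if and only if $d=o(\sqrt n)$. The same holds for the vector of square-free monomials of degree $d$. No independence, exchangeability or sign symmetry is assumed. More generally, a continuous or discrete Poincar\'e inequality with constant $\kappa$ implies the Marchenko--Pastur law whenever $\kappa d=o(\sqrt n)$, and this condition is optimal along every sequence of degrees $2\le d=o(\sqrt n)$. The main step is a trace norm estimate for the population covariance, which we prove by treating all degrees at once in Fock space.
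\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensor powers of dependent vectors}
For a symmetric $p\times p$ matrix $K$, let $\ESD(K)$ be the uniform probability measure on its eigenvalues, listed with multiplicity. We study
\[
K=\frac1m\sum_{i=1}^m\x^{(i)}{\x^{(i)}}^\T,\qquad p/m\to c\in(0,\infty),
\]
where the $\x^{(i)}$ are independent copies of a random vector $\x\in\R^p$. We say that $\x$ \emph{obeys the MP law} if $\ESD(K)$ almost surely converges weakly to
\[
\MP=\bigl(1-\tfrac1c\bigr)^+\delta_0+\frac{\sqrt{(c_+-s)(s-c_-)}}{2\pi cs}\mathbf 1_{[c_-,c_+]}(s)\,ds,\qquad c_\pm=(1\pm\sqrt c)^2.
\]
Marchenko and Pastur \cite{MP} found this limit for standardized i.i.d.\ coordinates. Here the coordinates of $\x$ are monomials in a \emph{base vector} $\X\in\R^n$. The base vector is always isotropic: $\E\X=0$ and $\E\X\X^\T=I$.

Let $V_d\subset(\R^n)^{\otimes d}$ be the space of symmetric tensors. It has an orthonormal basis $(e_\alpha)$, indexed by the multi-indices $\alpha\in\mathbb N_0^n$ of degree $d$, in which $x^{\otimes d}/\sqrt{d!}$ has coordinates $x^\alpha/\sqrt{\alpha!}$.

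\begin{defn}
The \emph{tensor power model} is the vector $\x=\X^{\otimes d}/\sqrt{d!}\in V_d$, of dimension $p=\binom{n+d-1}{d}$. The \emph{principal tensor model} is its subvector $\x=(\prod_{i\in I}X_i)_{I\subset[n],\,|I|=d}$, of dimension $p=\binom nd$.
\end{defn}

The first model is called the reduced symmetric tensor in \cite{CM}. For it, $K$ has the same nonzero eigenvalues as the kernel matrix $[\inp{\X^{(i)}}{\X^{(j)}}^d/(m\,d!)]_{i,j}$. Throughout, $n\to\infty$, and $d$, $m$ and the law of $\X$ may depend on $n$.

For independent coordinates, Bryson, Vershynin and Zhao \cite{BVZ} treated $d=o(n^{1/3})$, and Yaskov located the threshold.

\begin{thm}[\cite{Y23}]\label{thm:iid}
Suppose the coordinates of $\X$ are i.i.d.\ with a fixed law such that $\E X_1^4<\infty$ and $\Pr(|X_1|=1)<1$. Then the principal tensor model obeys the MP law if and only if $d=o(\sqrt n)$.
\end{thm}

Cheng and Mikulincer \cite{CM} asked how much dependence can be allowed in $\X$. They gave a moment criterion for base vectors that are exchangeable and unconditional, that is, invariant under all signed permutations. Within that class they reached $d=o(n^{1/3})$ under a Poincar\'e inequality, $d=o(\sqrt n)$ under a log-Sobolev inequality, and $d=o(\sqrt{n/\log n})$ for log-concave vectors \cite[Propositions 2.9--2.11]{CM}. They noted that the Kannan--Lov\'asz--Simonovits (KLS) conjecture, which has since been proved \cite{BKL}, removes the logarithm.

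Independence and invariance under signed permutations have a common effect: the population covariance $\E\x\x^\T$ of the principal tensor is a multiple of the identity. For a general convex body, this matrix consists of mixed moments of order $2d$ for which there is no formula.

In this paper we remove both symmetry assumptions. We show that a Poincar\'e inequality by itself forces the population covariance to be close to the identity, up to the optimal degree. As a result, the dichotomy of Theorem~\ref{thm:iid} holds for every isotropic log-concave base vector, in both models.

\section{Main results}

\subsection{A general condition on the base vector}
We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\trn{\cdot}$ for the trace norm.

\begin{defn}\label{def:P}
We say that $\X$ satisfies a \emph{Poincar\'e inequality with constant $\kappa$} if one of the following holds for all locally Lipschitz $f$ with $\E|f(\X)|<\infty$.
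\begin{enumerate}
\item[(P)] $\Var f(\X)\le\kappa\,\E|\nabla f(\X)|^2$.
\item[(J)] $\Var f(\X)\le\E\int(f(\X+v)-f(\X))^2J(\X,dv)$. Here $J$ is a fixed jump kernel such that $J(x,\cdot)$ is supported on $\{|v|^2\le\kappa\}$, $\int vv^\T J(x,dv)\preceq\kappa I$, and the measure $\Pr(\X\in dx)J(x,dv)$ is invariant under $(x,v)\mapsto(x+v,-v)$.
\end{enumerate}
\end{defn}

Condition (P) is the usual inequality, and (J) is its version for a reversible Markov chain with bounded jumps. By truncation, it suffices to check either one for bounded $f$. Linear functions show that $\kappa\ge1$.

\begin{thm}\label{thm:main}
Let $\X$ be isotropic and satisfy a Poincar\'e inequality with constant $\kappa=\kappa_n$. If $\kappa d=o(\sqrt n)$, then both tensor models obey the MP law.
\end{thm}

This follows from an inequality that holds in every dimension and degree.

\begin{thm}\label{thm:quad}
Let $\X$ be isotropic and satisfy a Poincar\'e inequality with constant $\kappa$. Put $\uu=\X/|\X|$ (any unit vector if $\X=0$) and $p=\dim V_d$. For every operator $0\preceq A\preceq I$ on $V_d$,
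\[
\Bigl\lVert\inp{\uu^{\otimes d}}{A\uu^{\otimes d}}-\frac{\tr A}p\Bigr\rVert_{L^2(\Pr)}\le70\,\frac{\kappa d}{\sqrt n}.
\]
In particular, $\sigma_d=\E\,\uu^{\otimes d}(\uu^{\otimes d})^\T$ satisfies $\trn{\sigma_d-I/p}\le140\,\kappa d/\sqrt n$.
\end{thm}

\begin{cor}\label{cor:pop}
Under {\rm(P)} with $\kappa d=o(\sqrt n)$, the tensor power model satisfies $\trn{\E\x\x^\T-I}=o(p)$. Thus all but $o(p)$ eigenvalues of $\E\x\x^\T$ are $1+o(1)$.
\end{cor}

\begin{rem*}
That the quadratic form in Theorem~\ref{thm:quad} is close to its own mean is a routine consequence of the Poincar\'e inequality. The difficulty is to identify this mean, and a comparison of Hilbert--Schmidt norms with the Gaussian case cannot do it in the full range. Indeed, let $\X,\X'$ be independent with i.i.d.\ Laplace coordinates. In the tensor power model,
\[
(d!)^2\tr(\E\x\x^\T)^2=\E\inp{\X}{\X'}^{2d}\ge\bigl((2d)!/2^d\bigr)^2,
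\]
which is far larger than the Gaussian value when $n^{1/3}\ll d\ll\sqrt n$.
\end{rem*}

\subsection{The threshold for log-concave base vectors}
We use the KLS theorem in the following form \cite[Theorem 1.1]{BKL}: every isotropic log-concave vector satisfies (P) with a universal constant.

\begin{thm}\label{thm:lc}
Let $\X$ be any isotropic log-concave vector in $\R^n$, and let $1\le d<n$. Each of the two tensor models obeys the MP law if and only if $d=o(\sqrt n)$.

For the tensor power model, the same equivalence holds for every isotropic $\X$ that satisfies a Poincar\'e inequality with $\kappa=O(1)$.
\end{thm}

The KLS theorem is used nowhere else. We do not identify the limit at $d\asymp\sqrt n$, and the converse does not exclude that a special law can be handled by rescaling $K$.

\subsection{Optimal dependence on the Poincar\'e constant}
The tradeoff between $\kappa$ and $d$ in Theorem~\ref{thm:main} is sharp over its whole range, from $d=2$ to $d$ close to $\sqrt n$.

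\begin{thm}\label{thm:sharp}
Let $n=N^2$, let $2\le d=o(\sqrt n)$, and fix $\varepsilon>0$. For all large $N$ there are isotropic vectors $\X\in\R^n$ that satisfy {\rm(P)} with $\kappa d\le\varepsilon\sqrt n$, and for which neither tensor model obeys the MP law.
\end{thm}

\subsection{Examples and applications}
The following examples are checked in Section~\ref{sec:ex}.

\begin{exa}\label{ex:cont}
Both models obey the MP law for $d=o(\sqrt n)$ in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $\X$ is uniform on an isotropic convex body, such as a simplex;
\item $\X$ is isotropic with bounded Poincar\'e or log-Sobolev constant;
\item $n=N^2$ and $\X/\sqrt N$ is a Haar distributed matrix in $SO(N)$.
\end{enumerate}
\end{exa}

\begin{exa}\label{ex:spin}
Fix $\delta\in(0,1]$. Let $S\in\{-1,1\}^n$ have covariance $\Gamma\succeq\delta I$, and suppose its Glauber dynamics has a spectral gap:
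\[
\delta\Var f(S)\le\sum_{i=1}^n\E\Var\bigl(f(S)\mid S_j,\ j\ne i\bigr).
\]
Then both models generated by $\X=\Gamma^{-1/2}(S-\E S)$ obey the MP law for $d=o(\sqrt n)$. By \cite{EKZ}, the gap condition holds for Ising models whose interaction matrix lies between $0$ and $(1-\delta)I$.
\end{exa}

\section{Further related work}

\subsection{MP laws with dependent coordinates}
The case $d=1$ of Theorem~\ref{thm:lc} is due to Pajor and Pastur \cite{PP}. General results such as \cite{BZ,FMPW} describe the sample spectrum in terms of the population covariance, which for tensor powers is the unknown. Xie \cite{Xie1} recently found the limit of the principal tensor model at $d\asymp\sqrt n$ for i.i.d.\ coordinates. We know of no earlier result in growing degree that assumes neither independence nor a symmetry of the base vector. Theorem~\ref{thm:main} contains \cite[Propositions 2.9--2.11]{CM}. It does not contain the moment criterion of \cite{CM}, which also covers some laws with no Poincar\'e inequality.

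\subsection{Population covariance and state designs}
Glazer and Mikulincer \cite{GM1,GM2} studied the spectrum of the covariance of $\X^{\otimes d}$ for product measures, radial measures, $\ell^p$ balls and other symmetric measures. Corollary~\ref{cor:pop} determines the bulk of this spectrum for all isotropic log-concave measures.

In quantum information, an ensemble with $\trn{\sigma_d-I/p}$ small is called an approximate state $d$-design. This property is known for several invariant ensembles, including the real sphere \cite{Sch} and orbits of entangled states \cite{Har,LKC}. The examples in Theorem~\ref{thm:sharp} are real analogues of those orbits.

\subsection{Origin of the tools}
Coherent vectors and Wick symbols are classical \cite{Fol}. The weights in Section~\ref{sec:quad} come from the Dirichlet form of the quantum Ornstein--Uhlenbeck semigroup \cite{CFL}. Bounding a divergence by integrating a Fisher information is the de Bruijn method, used for bosonic states in \cite{KS,BM}. Controlling the error in Gaussian integration by parts through a spectral gap goes back at least to \cite{CFP}.

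The new ingredient is Lemma~\ref{lem:key}. It bounds this error, for Wick symbols, by the square root of a weighted version of the same Dirichlet form. The Fisher information is then bounded by a multiple of its own square root.

\section{Preliminaries}

\subsection{Sufficient and necessary conditions for MP}

\begin{thm}[{\cite[Theorem 2.1]{Y16}; see \cite[Theorem 4.1]{CM}}]\label{thm:Y}
Let $\x\in\R^p$ with $p=p_n\ge n$. If $(\x^\T A\x-\tr A)/p\to0$ in probability for every deterministic sequence $0\preceq A\preceq I$, then $\x$ obeys the MP law.
\end{thm}

The cited statement is indexed by $p$. The condition $p_n\ge n$ keeps the usual martingale concentration bound for the Stieltjes transform summable in $n$.

The necessary condition in \cite{Y16} assumes $\E\x\x^\T=I$, so we need a substitute. The next lemma is a truncated second moment computation; a related argument appears in \cite{Xie2}.

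\begin{lem}\label{lem:nec}
Suppose $p\to\infty$ and $\ESD(K)\to\MP$ weakly in probability. Put $\xi=|\x|^2/p$.
\begin{enumerate}[label=(\alph*)]
\item If $\xi$ is tight, then $\Pr(\xi<1-\delta)\to0$ for every $\delta>0$.
\item If $\xi$ is deterministic and tends to $1$, then $\trn{\E\x\x^\T-I}=o(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $M>1$ and let $S=\E\x\x^\T\mathbf 1_{\{\xi\le M\}}$. Let $P$ be the spectral projection of $S$ onto $[0,M^2]$. Since $\tr S\le Mp$, its corank is at most $p/M$. Put
\[
\z=P\x\mathbf 1_{\{\xi\le M\}},\qquad T=\E\z\z^\T=PSP,\qquad\zeta=|\z|^2/p\le\min(\xi,M).
\]
Let $K'$ be the sample covariance matrix of the corresponding copies of $\z$, and let $m_k=\E\tr(K')^k/p$. Expanding the traces gives
\[
m_1=\E\zeta=\frac{\tr T}p,\qquad m_2=c\,\E\zeta^2+\frac{\tr T^2}p+o(1),
\]
\[
m_3\le\frac{m(Mp)^3+3m^2Mp\tr T^2+m^3\tr T^3}{pm^3}=O_M(1).
\]
Since $K'\preceq PKP$, each ordered eigenvalue of $K'$ is at most the corresponding one of $K$. The bound on $m_3$ gives uniform integrability, so $\limsup m_2\le\int s^2\,d\MP=1+c$.

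Next, $\E\operatorname{rank}(K-K')\le2p/M+m\Pr(\xi>M)$. Apply the rank inequality \cite[Theorem A.43]{BS} to the test function $\min(s,c_+)$, whose $\MP$-integral is $1$. This gives $\liminf m_1\ge1-\eta_M$, where $\eta_M\to0$ as $M\to\infty$ by tightness. Therefore
\[
c\,\E(\zeta-1)^2+\tfrac1p\tr(T-I)^2=m_2-2(1+c)m_1+1+c+o(1)\le2(1+c)\eta_M+o(1).
\]
Part (a) follows because $\zeta\le\xi$. In (b), for large $n$ we have $S=\E\x\x^\T$, and $S-T$ is positive semidefinite with trace $p(\xi-\E\zeta)$. Hence
\[
\tfrac1p\trn{S-I}\le\xi-\E\zeta+\bigl(\tfrac1p\tr(T-I)^2\bigr)^{1/2}.
\]
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{A two-variable form of the Poincar\'e inequality}
From now on put $L=4\kappa\ge4$. For a function $\Psi(x,y)$ on $\R^n\times\R^n$, let $\nabla_1^r\Psi$ and $\nabla_2^r\Psi$ be the tensors of $r$-th derivatives in $x$ and in $y$. Inside an expectation or a variance, such functions are always evaluated at $(\X,\X)$. The variance of a vector or tensor is the sum of the variances of its entries.

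\begin{lem}\label{lem:P2}
Assume {\rm(P)} or {\rm(J)}. Let $\Psi$ be a vector-valued function given by an everywhere convergent power series, with $\E|\Psi|<\infty$. Then
\[
\Var\Psi\le\sum_{r\ge1}\frac{L^r}{r!}\,\E\bigl(|\nabla_1^r\Psi|^2+|\nabla_2^r\Psi|^2\bigr).
\]
\end{lem}

\begin{proof}
Under (P) the term $r=1$ suffices. Under (J), put
\[
\delta_1(x,v)=\Psi(x+v,x)-\Psi(x,x),\qquad\delta_2(x,v)=\Psi(x,x+v)-\Psi(x,x).
\]
Then $\Psi(x+v,x+v)-\Psi(x,x)=\delta_1(x,v)-\delta_2(x+v,-v)$. By reversibility,
\[
\Var\Psi\le2\,\E\int\bigl(|\delta_1(\X,v)|^2+|\delta_2(\X,v)|^2\bigr)J(\X,dv).
\]
Taylor expansion and Cauchy--Schwarz give
\[
|\delta_i|^2\le(e^{1/4}-1)\sum_{r\ge1}\frac{4^r}{r!}\,|\nabla_i^r\Psi[v,\dots,v]|^2.
\]
For any tensor $T$ with $r$ arguments, the two bounds on $J$ imply
\[
\int|T[v,\dots,v]|^2J(x,dv)\le\kappa^{r-1}\int|T[v,\cdot,\dots,\cdot]|^2J(x,dv)\le\kappa^r|T|^2.
\]
Since $2(e^{1/4}-1)<1$, the claim follows.
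\end{proof}

Taking $\Psi=\inp xy$, we obtain
\begin{equation}\label{eq:shell}
\Var|\X|^2\le2Ln,\qquad\E(|\X|-\sqrt n)^2\le2L.
\end{equation}

\subsection{Fock space and symbols}
Let $\mathcal F=\bigoplus_{k\ge0}V_k$, a real Hilbert space with orthonormal basis $(e_\alpha)_{\alpha\in\mathbb N_0^n}$. Let $1_j$ be the $j$-th unit multi-index, and define
\[
b_je_\alpha=\sqrt{\alpha_j}\,e_{\alpha-1_j},\qquad b_j^*e_\alpha=\sqrt{\alpha_j+1}\,e_{\alpha+1_j}.
\]
On $V_k$ we have
\begin{equation}\label{eq:number}
\sum_jb_j^*b_j=kI,\qquad\sum_jb_jb_j^*=(n+k)I.
\end{equation}
Fix $t>0$. For $x\in\R^n$ put
\[
\chi_x=\bigoplus_{k\ge0}\frac{t^{k/2}x^{\otimes k}}{\sqrt{k!}},\qquad\psi_x=e^{-t|x|^2/2}\chi_x.
\]
Then $\inp{\chi_x}{\chi_y}=e^{t\inp xy}$, so $|\psi_x|=1$. Also $b_j\chi_x=\sqrt t\,x_j\chi_x$ and $\partial_{x_j}\chi_x=\sqrt t\,b_j^*\chi_x$.

Every operator below is a polynomial in the $b_j$, the $b_j^*$, and bounded operators that preserve each $V_k$. Such operators and their adjoints preserve the vectors whose components decay faster than every exponential in $k$. These vectors include the $\chi_x$, so no domain questions arise.

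The \emph{symbol} of such an operator $A$ is the everywhere convergent power series
\[
\Phi_A(x,y)=e^{-t\inp xy}\inp{\chi_x}{A\chi_y}.
\]
It satisfies $\Phi_A(x,x)=\inp{\psi_x}{A\psi_x}$, and $\Phi_A(x,y)=\Phi_A(y,x)$ when $A$ is symmetric. Direct differentiation gives
\begin{equation}\label{eq:comm}
\partial_{x_j}\Phi_A=\sqrt t\,\Phi_{[b_j,A]},\qquad\partial_{y_j}\Phi_A=\sqrt t\,\Phi_{[A,b_j^*]}.
\end{equation}
Derivatives in the first variable alone satisfy a bound that does not involve $n$.

\begin{lem}\label{lem:bessel}
For all $r\ge0$ and $x\in\R^n$, we have $|\nabla_1^r\Phi_A(x,x)|^2\le r!\,t^r|A\psi_x|^2$.
\end{lem}

\begin{proof}
Put $\eta(v)=e^{-t|x|^2/2-t\inp vx}\chi_{x+v}$. Then
\[
\Phi_A(x+v,x)=\inp{\eta(v)}{A\psi_x},\qquad\inp{\eta(v)}{\eta(v')}=e^{t\inp v{v'}}.
\]
By the second identity, the vectors $\partial^\alpha\eta(0)$ with $\alpha$ of degree $r$ are orthogonal, with squared norms $\alpha!\,t^r$. Bessel's inequality now gives
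\[
|\nabla_1^r\Phi_A(x,x)|^2=\sum_{\alpha}\frac{r!}{\alpha!}\inp{\partial^\alpha\eta(0)}{A\psi_x}^2\le r!\,t^r|A\psi_x|^2.\qedhere
\]
\end{proof}

\section{Concentration of the quadratic form, Theorem~\ref{thm:quad}}\label{sec:quad}

We first let the degree be random, with mean $nt$. For $k\ge0$ define an operator on $V_k$ and a number by
\[
\rho_k=\E\Bigl[e^{-t|\X|^2}\frac{t^k}{k!}\X^{\otimes k}(\X^{\otimes k})^\T\Bigr],\qquad\gamma_k=\frac{t^k}{(1+t)^{n+k}}.
\]
The operators $\gamma_kI$ are what a standard complex Gaussian vector would give in place of $\rho_k$. The sequences $(\tr\rho_k)$ and $(\gamma_k\dim V_k)$ are probability distributions with mean $nt$; the first is mixed Poisson and the second is negative binomial. If $B=\bigoplus B_k$ preserves each $V_k$, then
\begin{equation}\label{eq:rho}
\E\inp{\psi_\X}{B\psi_\X}=\sum_k\tr(\rho_kB_k).
\end{equation}

\begin{prop}\label{prop:fock}
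If $Lt\le1/4$, then $\sum_k\trn{\rho_k-\gamma_kI}\le6Lt\sqrt n$.
\end{prop}

\subsection{A weighted graph of eigenvectors}
Put $h_k=\rho_k/\gamma_k\succeq0$, and choose an orthonormal basis $\mathcal B_k$ of $V_k$ consisting of eigenvectors of $h_k$. Write $h(a)$ for the eigenvalue of $a\in\mathcal B_k$. An \emph{edge} is a pair $(a,a')\in\mathcal B_k\times\mathcal B_{k+1}$ with $k\ge0$, and its weight is
\[
w(a,a')=t\gamma_k\sum_j\inp{a'}{b_j^*a}^2=(1+t)\gamma_{k+1}\sum_j\inp{a'}{b_j^*a}^2.
\]
Sums written as $\sum w\cdots$ run over all edges. For a function $f$ on $\bigcup\mathcal B_k$ we write $\Delta f=f(a')-f(a)$. By \eqref{eq:number},
\begin{equation}\label{eq:deg}
\sum_{a'}w(a,a')=t(n+k)\gamma_k\quad(a\in\mathcal B_k),\qquad\sum_aw(a,a')=(1+t)k\gamma_k\quad(a'\in\mathcal B_k).
\end{equation}
Hence $\sum w\,(1+h(a)+h(a'))<\infty$, and all edge sums below converge absolutely.

Let $B$ be a bounded function on $\bigcup\mathcal B_k$, identified with the corresponding diagonal operator. Put $D_j=[B,b_j^*]$, so that $D_j^*=[b_j,B]$. The operator $D_j$ maps $V_k$ to $V_{k+1}$, and
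\[
\inp{a'}{D_ja}=\Delta B\,\inp{a'}{b_j^*a}.
\]
The operators $D_jb_j$, $b_jD_j$, $D_j^*D_j$ and $D_jD_j^*$ preserve each $V_k$. Evaluating \eqref{eq:rho} in the bases $\mathcal B_k$ gives
\begin{align}
(1+t)\sum_j\E\inp{\psi_\X}{D_jb_j\psi_\X}&=\sum w\,h(a')\,\Delta B,&
t\sum_j\E\inp{\psi_\X}{b_jD_j\psi_\X}&=\sum w\,h(a)\,\Delta B,\label{eq:lin}\\
(1+t)\sum_j\E|D_j^*\psi_\X|^2&=\sum w\,h(a')(\Delta B)^2,&
t\sum_j\E|D_j\psi_\X|^2&=\sum w\,h(a)(\Delta B)^2.\label{eq:sq}
\end{align}

\subsection{The key inequality}

\begin{lem}\label{lem:key}
If $Lt\le1/4$, then every bounded $B$ as above satisfies
\[
\Bigl|\sum w\,\Delta h\,\Delta B\Bigr|\le3Lt\sqrt{nW},\qquad\text{where }W=\sum w\max\{h(a),h(a')\}(\Delta B)^2.
\]
\end{lem}

\begin{proof}
Write $\Phi=\Phi_B$, and let $H$ be the matrix with entries $H_{ij}=\partial_{y_i}\partial_{x_j}\Phi$.

\emph{Step 1: the left side is the error in an integration by parts.} By \eqref{eq:comm} and $b_j\psi_x=\sqrt t\,x_j\psi_x$, at the point $(x,x)$ we have
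\begin{equation}\label{eq:euler}
\inp x{\nabla_2\Phi}=\sum_j\inp{\psi_x}{D_jb_j\psi_x},\qquad\tr H=t\sum_j\inp{\psi_x}{(b_jD_j-D_jb_j)\psi_x}.
\end{equation}
So \eqref{eq:lin} gives
\[
\sum w\,\Delta h\,\Delta B=\E\inp\X{\nabla_2\Phi}-\E\tr H.
\]
Put $\bar H=\E H$ and $\Psi(x,y)=\nabla_2\Phi(x,y)-\bar Hx$. By isotropy, $\E\inp\X{\bar H\X}=\tr\bar H$ and $\E\X=0$. Therefore
\begin{equation}\label{eq:stein}
\Bigl|\sum w\,\Delta h\,\Delta B\Bigr|=|\E\inp\X\Psi|\le\sqrt{n\Var\Psi}.
\end{equation}

\emph{Step 2: derivative bounds.} By \eqref{eq:comm}, $\partial_{y_j}\Phi=\sqrt t\,\Phi_{D_j}$ and $\partial_{x_j}\Phi=\sqrt t\,\Phi_{D_j^*}$. Apply Lemma~\ref{lem:bessel} to $D_j$ and to $D_j^*$, sum over $j$, and use \eqref{eq:sq}. For every $r\ge0$ this gives
\begin{equation}\label{eq:der}
\E|\nabla_1^r\nabla_2\Phi|^2\le r!\,t^rW,\qquad\E|\nabla_1^{r+1}\Phi|^2\le r!\,t^{r+1}W.
\end{equation}
Since $\Phi$ is symmetric, the same bounds hold with $\nabla_1$ and $\nabla_2$ exchanged. In particular $H$ and $\Psi$ are square integrable.

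\emph{Step 3: two uses of the Poincar\'e inequality.} Both $\nabla_1^rH$ and $\nabla_2^rH$ have exactly one derivative in one of the variables and $r+1$ in the other, so the first bound in \eqref{eq:der} applies to them. By Lemma~\ref{lem:P2} and $Lt\le1/4$,
\[
\Var H\le2tW\sum_{r\ge1}(r+1)(Lt)^r\le7Lt^2W.
\]
The derivatives of $\Psi$ are $\nabla_1\Psi=H-\bar H$, $\nabla_1^r\Psi=\nabla_1^r\nabla_2\Phi$ for $r\ge2$, and $\nabla_2^r\Psi=\nabla_2^{r+1}\Phi$ for $r\ge1$. Using Lemma~\ref{lem:P2} and \eqref{eq:der} again,
\[
\Var\Psi\le L\Var H+W\sum_{r\ge2}(Lt)^r+tW\sum_{r\ge1}(Lt)^r\le\Bigl(7+\frac43+\frac4{3L}\Bigr)L^2t^2W\le9L^2t^2W.
\]
Inserting this in \eqref{eq:stein} proves the lemma.
\end{proof}

\subsection{Integrating in $t$}

\begin{proof}[Proof of Proposition~\ref{prop:fock}]
Let $g=1/(1+h)\in(0,1]$, and define the Fisher-type information
\[
\mathcal I=-\sum w\,\Delta h\,\Delta g=\sum w\,(1+h(a))(1+h(a'))(\Delta g)^2<\infty.
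\]
For $B=g$, the quantity $W$ of Lemma~\ref{lem:key} is at most $\mathcal I$. Thus $\mathcal I\le3Lt\sqrt{n\mathcal I}$, which means
\begin{equation}\label{eq:fisher}
\mathcal I\le9L^2t^2n.
\end{equation}

Now let $t$ vary, and consider the divergence
\[
F(t)=\sum_k\gamma_k\tr\frac{(h_k-I)^2}{h_k+I}=4\sum_k\gamma_k^2\tr(\gamma_kI+\rho_k)^{-1}-2.
\]
The equality uses $(s-1)^2/(s+1)=s-3+4/(1+s)$. Denote $t$-derivatives by a dot. We have
\[
t\dot\gamma_k=\frac{k-nt}{1+t}\gamma_k,\qquad t\dot\rho_k=\E\Bigl[(k-t|\X|^2)e^{-t|\X|^2}\frac{t^k}{k!}\X^{\otimes k}(\X^{\otimes k})^\T\Bigr].
\]
So $\sum_k|\dot\gamma_k|\dim V_k\le2n$ and $\sum_k\trn{\dot\rho_k}\le2n$. With $g_k=(I+h_k)^{-1}$, the derivative of $\gamma_k^2\tr(\gamma_kI+\rho_k)^{-1}$ is $\dot\gamma_k\tr(2g_k-g_k^2)-\tr(\dot\rho_kg_k^2)$. These derivatives are absolutely summable, with a sum bounded uniformly in $t$. Hence $F$ is absolutely continuous and, for almost every $t$,
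\begin{equation}\label{eq:Fdot}
\tfrac14\dot F=\sum_k\dot\gamma_k\tr(2g_k-g_k^2)-\sum_k\tr(\dot\rho_kg_k^2).
\end{equation}

Fix such a $t$, and let $B$ be a bounded operator that is diagonal in the bases $\mathcal B_k$ belonging to this $t$. We claim that
\begin{equation}\label{eq:flow}
t\sum_k\dot\gamma_k\tr B_k=\frac1{1+t}\sum w\,\Delta B,\qquad t\sum_k\tr(\dot\rho_kB_k)=\frac1{1+t}\sum w\,h(a')\,\Delta B.
\end{equation}
The first identity follows from \eqref{eq:deg}. For the second, hold the operator $B$ fixed. Then $\Phi_B(x,x)$ depends on $t$ and $x$ only through $\sqrt t\,x$, so $t\,\partial_t\Phi_B(x,x)=\inp x{\nabla_2\Phi_B(x,x)}$ by symmetry. Now use \eqref{eq:rho}, \eqref{eq:euler} and \eqref{eq:lin}.

Insert \eqref{eq:flow} in \eqref{eq:Fdot}. Since $\Delta(g^2)=(g(a)+g(a'))\Delta g$ and $1+h(a')=1/g(a')$,
\[
\frac t4\dot F=\frac1{1+t}\sum w\bigl[2\Delta g-(1+h(a'))\Delta(g^2)\bigr]=\frac1{1+t}\sum w\,(1+h(a'))(\Delta g)^2\le\mathcal I.
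\]
As $t\downarrow0$, both $\rho_0$ and $\gamma_0$ tend to $1$, so $F(t)\le\sum_k\trn{\rho_k-\gamma_kI}\to0$. Integrating \eqref{eq:fisher} therefore gives $F(t)\le18L^2t^2n$. Finally, by Cauchy--Schwarz,
\[
\sum_k\trn{\rho_k-\gamma_kI}\le\Bigl(F(t)\sum_k\gamma_k\tr(h_k+I)\Bigr)^{1/2}=\sqrt{2F(t)}\le6Lt\sqrt n.\qedhere
\]
\end{proof}

\subsection{Returning to a fixed degree}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Put $t=d/n$ and $\epsilon=\kappa d/\sqrt n$. If $Lt>1/4$, then $\epsilon>1/16$ and the claim is trivial. So assume $Lt\le1/4$.

Let $A_0=A-(\tr A/p)I$, which has trace zero and operator norm at most $1$. We must bound $q=\inp{\uu^{\otimes d}}{A_0\uu^{\otimes d}}$ in $L^2$. Extend $A_0$ by zero to $(\R^n)^{\otimes d}$. For $k\ge d$, let $B_k$ be the compression of $A_0\otimes I^{\otimes(k-d)}$ to $V_k$, and put $B_k=0$ for $k<d$. Then $B=\bigoplus B_k$ is symmetric with norm at most $1$.

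Each $B_k$ has trace zero. Indeed, let $z$ be uniform on the unit sphere of $\mathbb C^n$. By Schur's lemma, $\E z^{\otimes k}(z^{\otimes k})^*$ is the projection onto symmetric tensors divided by $\dim V_k$. So for $k\ge d$,
\[
\frac{\tr B_k}{\dim V_k}=\E\inp{z^{\otimes d}}{A_0z^{\otimes d}}=\frac{\tr A_0}p=0.
\]
Proposition~\ref{prop:fock} and \eqref{eq:rho} now give $|\E\Phi_B|\le6Lt\sqrt n$. By Lemmas~\ref{lem:P2} and~\ref{lem:bessel}, $\Var\Phi_B\le2\sum_{r\ge1}(Lt)^r\le4Lt$.

On the other hand,
\[
\Phi_B(\X,\X)=\theta(\X)\,q,\qquad\theta(x)=\Pr\bigl(\operatorname{Poisson}(t|x|^2)\ge d\bigr).
\]
The function $\theta$ equals $\Phi_\Pi(x,x)$, where $\Pi$ projects onto $\bigoplus_{k\ge d}V_k$. So it is $2\sqrt t$-Lipschitz by Lemma~\ref{lem:bessel}. On the sphere of radius $\sqrt n$ it takes the value $\theta_0=\Pr(\operatorname{Poisson}(d)\ge d)\ge1/2$. By \eqref{eq:shell}, $\lVert\theta(\X)-\theta_0\rVert_{L^2}\le2\sqrt{2Lt}$. Since $|q|\le1$, we conclude that
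\[
\tfrac12\lVert q\rVert_{L^2}\le6Lt\sqrt n+2\sqrt{Lt}+2\sqrt{2Lt}\le34\epsilon,
\]
where we used $Lt\sqrt n=4\epsilon$ and $\sqrt{Lt}\le2\epsilon$.

For the last assertion, take $A$ to be the projection onto the positive eigenspace of the traceless operator $\sigma_d-I/p$. Then $\trn{\sigma_d-I/p}=2\,\E q$.
\end{proof}

\section{Theorem~\ref{thm:main} for the two tensor models}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the tensor power model we have $\x=\sqrt{\xi p}\,\uu^{\otimes d}$, where
\begin{equation}\label{eq:xi}
\xi=\frac{|\x|^2}p=\Bigl(\frac{|\X|^2}n\Bigr)^d\prod_{k=0}^{d-1}\Bigl(1+\frac kn\Bigr)^{-1}.
\end{equation}
The product tends to $1$ because $d=o(\sqrt n)$. By \eqref{eq:shell}, $d(|\X|^2/n-1)\to0$ in $L^2$. Hence $\xi\to1$ in probability. For $0\preceq A\preceq I$, Theorem~\ref{thm:quad} then gives
\[
\frac{\x^\T A\x-\tr A}p=\xi\,\inp{\uu^{\otimes d}}{A\uu^{\otimes d}}-\frac{\tr A}p\to0\quad\text{in probability}.
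\]
So Theorem~\ref{thm:Y} applies.

The principal tensor is a subvector of $\x$, and $\binom nd/\binom{n+d-1}d\to1$ when $d=o(\sqrt n)$. By Cauchy interlacing, the distribution functions of the two spectra differ uniformly by $o(1)$. Thus, for $d=o(\sqrt n)$, one model obeys the MP law if and only if the other does.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pop}]
We have $\trn{\E\x\x^\T-I}/p\le\E|\xi-1|+\trn{\sigma_d-I/p}$. Since $\xi\ge0$ and $\xi\to1$ in probability, it suffices to show that $\limsup\E\xi\le1$. Condition (P) gives exponential concentration \cite[Corollary 3.2]{Led}: for a universal $c_0>0$,
\[
\E\exp\bigl(c_0(|\X|-\E|\X|)/\sqrt\kappa\bigr)\le2.
\]
Use $\log s\le s-1$, the bound $\E|\X|\le\sqrt n$, and Jensen's inequality. For large $n$ they give
\[
\E\xi\le\E\exp\Bigl(\frac{2d}{\sqrt n}(|\X|-\E|\X|)\Bigr)\le2^{2d\sqrt\kappa/(c_0\sqrt n)}\to1.\qedhere
\]
\end{proof}

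\section{Theorems~\ref{thm:lc} and~\ref{thm:sharp} on optimality}

\subsection{Necessity of $d=o(\sqrt n)$}
For the principal tensor we need an inequality for the elementary symmetric means $M_d(y)=\binom nd^{-1}\sum_{|I|=d}\prod_{i\in I}y_i$.

\begin{lem}\label{lem:sym}
Let $y\in[0,\infty)^n$ have mean $1$, and suppose $\frac1n\sum_i|y_i-1|\ge2\eta$. Then
\[
M_d(y)\le\exp\bigl(-\eta^2d(d-1)/(2n)\bigr).
\]
\end{lem}

\begin{proof}
Note that $\eta\le1$. Let $y^*$ consist of $\lfloor n/2\rfloor$ pairs $(1-\eta,1+\eta)$, together with one entry $1$ if $n$ is odd. For every real $s$,
\[
\frac1n\sum_i|y_i-1-s|\ge\max\{|s|,2\eta-|s|\}\ge\max\{|s|,\eta\}\ge\frac1n\sum_i|y_i^*-1-s|.
\]
So $y$ majorizes $y^*$. Since $M_d$ is Schur-concave \cite{MOA}, we get $M_d(y)\le M_d(y^*)$.

Let $I$ be a uniform $d$-subset, and let $E_j$ be the event that it contains the $j$-th pair. Averaging over the swaps within pairs gives $M_d(y^*)=\E\prod_j(1-\eta^2\mathbf 1_{E_j})$. The factors are nonnegative decreasing functions of disjoint groups of the indicators $\mathbf 1_{\{i\in I\}}$, and these indicators are negatively associated \cite{JP}. Hence
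\[
M_d(y^*)\le\Bigl(1-\eta^2\frac{d(d-1)}{n(n-1)}\Bigr)^{\lfloor n/2\rfloor}\le\exp\Bigl(-\frac{\eta^2d(d-1)}{2n}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
By the KLS theorem, $\kappa=O(1)$ in all cases. Sufficiency is therefore Theorem~\ref{thm:main}.

For necessity, pass to a subsequence along which $\lambda=d/\sqrt n$ is bounded below. Put $Z=(|\X|^2-n)/\sqrt n$. It has mean zero and, by \eqref{eq:shell}, bounded variance. Also $(|\X|^2/n)^d\le e^{\lambda Z}$. We claim that there is a constant $c_1>0$ such that, with probability tending to $1$,
\begin{equation}\label{eq:small}
\xi=|\x|^2/p\le\exp(\lambda Z-c_1\lambda^2).
\end{equation}
For the tensor power model, this follows from \eqref{eq:xi} and $\log(1+k/n)\ge k/(2n)$ for $k\le n$.

Now consider the principal tensor model with $\X$ log-concave. Each $X_i$ is log-concave with variance $1$, so its density is bounded by a universal constant. Hence $\E(1-X_i^2)^+=\frac12\E|X_i^2-1|$ is bounded below by a positive universal constant. The function $\frac1n\sum_i(1-x_i^2)^+$ is $(2/\sqrt n)$-Lipschitz, so by (P) it concentrates at its mean. Moreover $|\X|^2/n\to1$ in probability. Thus, with probability tending to $1$, the vector $y_i=nX_i^2/|\X|^2$ satisfies the hypothesis of Lemma~\ref{lem:sym} with a universal $\eta>0$. Since $\xi=(|\X|^2/n)^dM_d(y)$, we obtain \eqref{eq:small}.

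As $\lambda Z-c_1\lambda^2\le Z^2/(4c_1)$, the variable $\xi$ is tight. By Cantelli's inequality, $\Pr(Z\le c_1\lambda/2)$ is bounded away from zero. By \eqref{eq:small}, so is $\Pr(\xi\le e^{-c_1\lambda^2/2})$. Lemma~\ref{lem:nec}(a) shows that $\ESD(K)$ does not converge to $\MP$, even in probability.
\end{proof}

\subsection{Random partial isometries}\label{sec:iso}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Identify $\R^n$ with the $N\times N$ matrices, $N\ge3$. For $1\le r\le N$ let
\[
\X_r=\frac N{\sqrt r}\,UP_rV^\T,
\]
where $U,V$ are independent Haar elements of $SO(N)$ and $P_r$ is a coordinate projection of rank $r$. Then $|\X_r|^2=n$. The vector $\X_r$ is isotropic, because $\E U=0$ and $\E U_{ik}U_{jl}=\delta_{ij}\delta_{kl}/N$.

In the Hilbert--Schmidt metric, $SO(N)$ has log-Sobolev constant, and hence Poincar\'e constant, $O(1/N)$ \cite[Theorem 5.16]{Mec}. The same then holds for $SO(N)^2$. The map $(U,V)\mapsto\X_r$ is $(N\sqrt{2/r})$-Lipschitz. So $\X_r$ satisfies (P) with $\kappa=C_0N/r$, where $C_0$ is universal.

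Put $\lambda=\min\{1,\varepsilon/C_0\}$, and choose $\X=\X_r$ with $r=\lceil d/\lambda\rceil$. Then $\kappa d\le\varepsilon\sqrt n$, and $r\le2d/\lambda\le N/2$ for large $N$.

For $s\in\{r,N\}$, let $\sigma^{(s)}$ be the operator $\sigma_d$ of $\X_s$. Theorem~\ref{thm:quad} gives $\trn{\sigma^{(N)}-I/p}\to0$. Suppose that the tensor power model of $\X_r$ obeys the MP law. By \eqref{eq:xi}, its $\xi$ is deterministic and tends to $1$. So Lemma~\ref{lem:nec}(b) gives $\trn{\sigma^{(r)}-I/p}\to0$, and hence
\begin{equation}\label{eq:close}
\trn{\sigma^{(r)}-\sigma^{(N)}}\to0.
\end{equation}
We show that this is impossible.

Let a permutation $\pi$ of $[d]$ act on $(\R^N\otimes\R^N)^{\otimes d}$ by permuting only the $d$ row factors. For the matrix $\uu=\X_s/N$, the product $\uu\uu^\T$ is $1/s$ times a projection of rank $s$. Therefore
\[
\inp{\uu^{\otimes d}}{\pi\uu^{\otimes d}}=\prod_{\text{cycles }C\text{ of }\pi}\tr(\uu\uu^\T)^{|C|}=s^{\#\text{cycles}(\pi)-d}.
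\]
Let $Q$ be the sum of all $D=\binom d2$ transpositions. A product of two distinct transpositions has $d-2$ cycles, so
\[
\tr(\sigma^{(s)}Q)=\frac Ds,\qquad\tr(\sigma^{(s)}Q^2)=D+\frac{D(D-1)}{s^2}.
\]
Let $\nu_s$ be the probability measure defined by $\int f\,d\nu_s=\tr(\sigma^{(s)}f(Q))$. It has mean $D/s$ and variance at most $D$. Let $\beta=D(1/r-1/N)$ be the difference of the two means, and let $\tau_0$ be their midpoint. By Cauchy--Schwarz and $|\nu_r-\nu_N|\le\nu_r+\nu_N$,
\[
\beta^2=\Bigl(\int(\tau-\tau_0)\,d(\nu_r-\nu_N)\Bigr)^2\le\Bigl(2D+\frac{\beta^2}2\Bigr)\int d|\nu_r-\nu_N|\le\Bigl(2D+\frac{\beta^2}2\Bigr)\trn{\sigma^{(r)}-\sigma^{(N)}}.
\]
But $\beta^2/D\ge D/(4r^2)\ge\lambda^2/64$, which contradicts \eqref{eq:close}.

So the tensor power model does not obey the MP law. By the interlacing argument in the proof of Theorem~\ref{thm:main}, neither does the principal tensor model.
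\end{proof}

\section{Verification of examples}\label{sec:ex}

\begin{proof}[Proof of Example~\ref{ex:cont}]
Case (a) is contained in Theorem~\ref{thm:lc}. Case (b) follows from Theorem~\ref{thm:main}, since a log-Sobolev inequality implies (P). In case (c), $\X$ has the law of the vector $\X_N$ of Section~\ref{sec:iso}, for which $\kappa=C_0$.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:spin}]
Let $q_i(S)$ be the probability that resampling the $i$-th spin from its conditional law flips it. This flip moves $\X$ by $v_i$, which is $-2S_i$ times the $i$-th column of $\Gamma^{-1/2}$. Let $J$ give mass $q_i(S)/(2\delta)$ to each $v_i$. This kernel is reversible, and the spectral gap assumption is exactly the inequality in (J). Moreover
\[
|v_i|^2\le\frac4\delta,\qquad\int vv^\T J(x,dv)\preceq\frac2\delta\Gamma^{-1}\preceq\frac2{\delta^2}I.
\]
So Theorem~\ref{thm:main} applies with $\kappa=4/\delta^2$.
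\end{proof}

\end{document}
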